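\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{theo}{Theorem}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pow}{\mathcal P}
\newcommand{\D}{\mathcal D}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ep}{\varepsilon}

\title[Roundoff errors and differential equations]{Roundoff errors and discretizations of differential equations: Brouwer's law for rounding to nearest}
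\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how roundoff errors accumulate when a differential equation is integrated with step $h$, in floating-point arithmetic of precision $u$, with the usual deterministic rounding to nearest. The theory of Brouwer, Rademacher and Henrici predicts a Gaussian error of size $u/\sqrt h$, by postulating that the individual errors are independent. We prove this prediction on bounded time intervals without the postulate, for a random initial condition. For every analytic equation satisfying an explicit non-resonance condition, such as the Kepler problem, it holds to any given accuracy once $u$ is below a suitable power of $h$. For most perturbations of any smooth system it holds as soon as $u\le h^\alpha$ with $\alpha>2$, and the exponent $2$ is optimal. The proof turns the problem into one of partial equidistribution on a torus of dimension of order $1/h$.
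\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivations}

In 1937, Dirk Brouwer \cite{Br} estimated the effect of rounding on the numerical integration of a planetary orbit. Treating the individual errors as independent random variables, he found that the error on the energy grows like $t^{1/2}$, and the error on the position along the orbit like $t^{3/2}$. Rademacher \cite{Ra} and Henrici \cite{He} developed this into a statistical theory for all differential equations, and ``Brouwer's law'' is today the standard against which integrators are tested \cite{HMR}. But rounding to nearest is deterministic, and the errors are not independent. Our problem is to derive the law from the arithmetic itself.

Here is the setting. For $y\neq0$ let $b(y)=2^{\lfloor\log_2|y|\rfloor}$, and let $b(0)=0$. Given a negative power of two $u$, the \emph{floating-point numbers} are the reals $y\in u\,b(y)\Z$ (we ignore underflow and overflow). We write $\fl$ for rounding to a nearest floating-point number, coordinate by coordinate, with any rule for ties.

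Let $f$ be a smooth vector field on an open subset of $\R^d$, let $\tau>0$, and let $U$ be a connected open set of initial conditions $x_0$ whose solutions $x(t)=(x^1(t),\dots,x^d(t))$ exist on $[0,\tau]$. A \emph{one-step method} is a recursion
\[x_{k+1}=x_k+h\Phi(x_k,h),\]
where $\Phi$ is smooth and $\Phi(\cdot,0)=f$. We fix a constant $K$, and call \emph{rounded orbit} any sequence, depending measurably on the data, such that
\begin{equation}\label{EqRound}
\hat x_0=\fl(x_0),\qquad \hat x_{k+1}=\fl\big(\hat x_k+h\Phi(\hat x_k,h)+\eta_k\big),\qquad|\eta_k|\le Khu.
\end{equation}
The term $\eta_k$ collects the errors made in computing the increment, and nothing else is assumed about it. So \eqref{EqRound} covers the ordinary implementation of a Runge--Kutta method, when $f$ is evaluated with an error $O(u)$.

Set $t_k=kh$ and $n=\lfloor\tau/h\rfloor$. The normalised accumulated error is
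\[Z_h(t_k)=\frac{\sqrt h}{u}\,(\hat x_k-x_k),\qquad 0\le k\le n.\]
All paths defined at the times $t_k$ are interpolated affinely, and are constant on $[t_n,\tau]$. The statistical theory predicts that $Z_h$ behaves like the solution of
\begin{equation}\label{EqSDE}
\ud Z=Df(x(t))\,Z\ud t+\frac1{\sqrt{12}}B(x(t))\ud W,\qquad Z(0)=0,
\end{equation}
where $B(x)=\operatorname{diag}(b(x^1),\dots,b(x^d))$ and $W$ is a standard Brownian motion in $\R^d$.

\subsection*{Main results}

We draw $x_0$ from a fixed absolutely continuous law with compact support in $U$, and take $W$ independent of the data. Let $\D_f(h,u)$ be the Prokhorov distance between the laws of $(x_0,Z_h)$ and $(x_0,Z)$ on $\R^d\times C([0,\tau],\R^d)$.

Some hypothesis on $f$ is needed: for a constant field, the same error is repeated step after step.

\begin{definition}\label{DefNR}
An \emph{observable} is a finite linear combination
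\[F=\sum c_{i,m,t}\;\partial_t^mx^i(t)\qquad(1\le i\le d,\ m\ge1,\ t\in[0,\tau])\]
whose real coefficients are not all zero. It is \emph{pure} if all its terms have the same $i$, or all have the same $m$. The field $f$ is \emph{non-resonant} if no pure observable is a constant function of $x_0\in U$.
\end{definition}

We restrict to pure observables in order to allow mechanical systems, for which $\ddot q-\dot p=0$.

\begin{theo}\label{ThA}
Let $f$ be real-analytic and non-resonant, and fix a one-step method. For every $\delta>0$ there is $\alpha$ such that
\[\D_f(h,u)\le\delta\qquad\text{whenever}\quad h\le1/\alpha\quad\text{and}\quad u\le h^\alpha.\]
\end{theo}

Thus the number of steps may be a power of $1/u$. In dimension $d\ge2$, almost every analytic field is non-resonant (Remark~\ref{RemGen}). So is the equation that Brouwer considered.

\begin{coro}[Brouwer's law]\label{CorKep}
The Kepler problem $\dot q=p$, $\dot p=-q/|q|^3$, with $q\in\R^3$, is non-resonant for every $\tau$ on the set $U$ of elliptic initial conditions. Let $\mathcal H$ be the energy and $M$ the mean anomaly. When $h\to0$, $\log u/\log h\to+\infty$ and $t_k\to t$, the errors
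\[\frac{\sqrt h}u\big(\mathcal H(\hat x_k)-\mathcal H(x_k)\big)\qquad\text{and}\qquad\frac{\sqrt h}u\big(M(\hat x_k)-M(x_k)\big)\]
converge in law, jointly with $x_0$. Given $x_0$, the limits are centred Gaussian, and as $t\to+\infty$ their variances are equivalent to
\[\sigma^2t\qquad\text{and}\qquad6|\mathcal H|\sigma^2t^3,\]
where $\sigma^2>0$ is the mean of $|B\nabla\mathcal H|^2/12$ over the orbit.
\end{coro}

For typical equations we can determine the critical exponent. Let $f_0,g_1,g_2,\dots$ be vector fields on $\R^d$, bounded with all their derivatives. Assume that $\sum_l\|g_l\|_{C^r}<+\infty$ for every $r$, and that the $g_l$ span a dense subspace of $C^\infty(\R^d,\R^d)$ (for convergence on compact sets). We set $U=\R^d$ and
\begin{equation}\label{EqRandom}
f=f_0+\sum_{l\ge1}\xi_lg_l,
\end{equation}
where the $\xi_l$ are independent of each other and of $x_0$, with a common $C^\infty$ density supported in $[-1,1]$. The perturbation can be as small as we wish, and does not depend on $h$ or $u$. The distance $\D_f(h,u)$ is still computed with $f$ fixed, so it is a function of $\xi$.

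\begin{theo}\label{ThB}
Let $d\ge2$, let $f$ be given by \eqref{EqRandom}, and fix a consistent Runge--Kutta method.
\begin{enumerate}[(i)]
\item If $\alpha>2$, then $\D_f(h,u)\to0$ in probability as $h\to0$ with $u\le h^\alpha$.
\item If $5/3\le\alpha<2$ and $\tau$ is small enough, this fails for $u\asymp h^\alpha$.
\end{enumerate}
\end{theo}

Part (i) includes regimes where roundoff dominates truncation. For a method of order $4$ and $h^4\le u\le h^{2.1}$, for instance, one may replace $x_k$ by $x(t_k)$ in the definition of $Z_h$, so that \eqref{EqSDE} describes the total error.

\subsection*{Overview of the paper}

Our starting point is the method used by Guih\'eneuf and Monge \cite{GM} for expanding maps of the circle. They read all the roundoff errors along an orbit on a single point of a torus, and deduce the equidistribution of this point from a condition of linear independence. Here the point is the list $\theta$ of the increments of the unrounded scheme, in units of $u$ (Section~\ref{SecPrel}).

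In \cite{GM} the number of steps is fixed, and letting it grow creates two difficulties. First, $\theta$ cannot be equidistributed, since it lies in a torus of dimension $dn$ and the initial condition carries only $O(\log(1/u))$ significant digits. In Section~\ref{SecFrozen} we show that two small families of characters suffice for an invariance principle. Second, each error modifies all the following ones, through a discontinuous function. In Section~\ref{SecCoupled} we remove this feedback, using the monotonicity of rounding. In Section~\ref{SecEqui} we estimate the two families of characters and prove the theorems.

\subsection*{Context}

The postulate of independence was questioned very early. Huskey \cite{Hu} ran computations on the ENIAC that contradicted Rademacher's estimates, and Hartree, in an appendix to that paper, traced this to stretches where the discarded digits vary slowly. Slow variation is also the reason for Theorem~\ref{ThB}(ii). Forsythe \cite{Fo} then suggested making the rounding itself random.

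Henrici \cite{He} deduced asymptotic normality from the postulate, and tested it by varying the initial condition, which is the experiment that our theorems describe. Mosbach and Turner \cite{MT} extended this description to the whole trajectory. These works, like the more recent \cite{HMR,KL} and the bounds of Higham and Mary \cite{HM} in linear algebra, start from a probabilistic model of the individual errors.

For deterministic rounding, asymptotic independence of the errors has been established by Voevodin \cite{Vo}, by Diamond and Vladimirov \cite{DV}, and in \cite{GM}, following Flockermann. Vivaldi and Vladimirov \cite{VV} obtained a central limit theorem for discretized rotations. To our knowledge, in all such results the relative mesh of the grid tends to zero first, for a fixed number of steps.

In our results the horizon $\tau$ is fixed: we do not treat the limit $t\to+\infty$ at fixed $h$. Moreover the exponent of Theorem~\ref{ThA} depends on $\delta$, and Theorem~\ref{ThB} says nothing about a prescribed equation. The following remains open.

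\begin{ques}
For the Kepler problem and a fixed $\alpha>2$, does $\D_f(h,u)$ tend to $0$ as $h\to0$ with $u\le h^\alpha$?
\end{ques}

\section{Preliminaries: phases and frequencies}\label{SecPrel}

From now on $(h,u)$ runs along a sequence with $h\to0$ and $u=O(h^{5/3})$. We write $e(s)=e^{2\pi\ii s}$ and $\T=\R/\Z$, and $O(h^\infty)$ means $O(h^A)$ for every $A$. For a path $S$ and an interval of integers $I=[k,k')$, we set $S(I)=S(t_{k'})-S(t_k)$, and $\|S\|$ is the uniform norm.

\subsubsection*{Data and weights.}
Fix a neighbourhood $U_0$ of the support of $x_0$, open and relatively compact in $U$. The \emph{datum} is $\omega=x_0\in\Omega=U_0$ for Theorem~\ref{ThA}, and $\omega=(x_0,\xi)\in\Omega=U_0\times[-1,1]^\N$ for Theorem~\ref{ThB}. The reference measure on $\Omega$ is Lebesgue measure, times the law of $\xi$ in the second case. Gronwall's lemma, applied to the scheme and to its variational equations, gives uniformly on $\Omega$
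\begin{equation}\label{EqApriori}
x_k-x(t_k)=O(h),\qquad\hat x_k-x_k=O(u/h)=O(h^{2/3}),
\end{equation}
and the first estimate also holds for each partial derivative in $\omega$. Scaling by a power of two preserves floating-point numbers, so we may assume that all orbits stay in $(-1,1)^d$.

Let $\Omega_0\subset\Omega$ be an open set of full measure, to be chosen later. A \emph{weight} is a probability density with compact support in $\Omega_0$ which is a smooth function of finitely many coordinates. Weights are $L^1$-dense among probability densities, so convergence in probability can be checked on weights. For the same reason, if $S_h$ converges in law to the same $S$ under every weight, this holds under every density. Then $(\omega,S_h)$ converges in law to $(\omega,S)$, with $S$ independent of $\omega$.

\subsubsection*{Phases.}
The \emph{phases} are the numbers
\[\theta_k^i=\frac hu\,\Phi^i(x_k,h),\qquad1\le i\le d,\quad0\le k<n.\]
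They define a point $\theta(\omega)\in\T^{dn}$. A \emph{frequency} is a nonzero $a\in\Z^{dn}$. We will need two kinds.
\begin{itemize}
\item A frequency is \emph{short} if it has at most four nonzero entries $a^i_k$, all with the same $i$. We then set $N(a)=\max_{0\le m\le3}|\sum_ka^i_kt_k^m|$.
\item It is \emph{$R$-sparse} if its entries are bounded by $R$ and its support splits into at most $R$ groups of one or two pairs $(i,k)$, the times $t_k$ of different groups being at least $1/R$ apart.
\end{itemize}
A short frequency with one or two nonzero entries satisfies $N(a)\ge h$.

\begin{definition}\label{DefEqui}
The phases are \emph{weakly equidistributed} if there is $\ep\in(0,1/3]$ such that, for every weight and every $R$,
\[\E\,e(\langle a,\theta\rangle)=O(h^\infty)\]
uniformly over the short frequencies with $N(a)\ge h^{1+\ep}$ and over the $R$-sparse frequencies.
\end{definition}

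\subsubsection*{Changes of exponent.}
The spacing of floating-point numbers changes on the closed set $\Pow=\{0\}\cup\{\pm2^j\mid j\in\Z\}$.

\begin{lemma}\label{LemReg}
For almost every $\omega$ and every $i$, the following holds as $h\to0$.
\begin{enumerate}[(i)]
\item For every $C$, there are $o(h^{-1/2})$ indices $k$ with $\dist(x_k^i,\Pow)\le Ch^{2/3}$.
\item The set $\{k\mid b(x_k^i)=2^{-j}\}$ is a union of intervals, whose number is bounded independently of $j$ and $h$. For fixed $j$, the times of their endpoints converge to the endpoints of $\{t\mid b(x^i(t))=2^{-j}\}$, and the latter depend continuously on the datum near $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LemReg}]
The map $x_0\mapsto x^i(t)$ is a submersion for each $t$. By Sard's theorem, for almost every $x_0$ each point of $\Pow$ is a regular value of $t\mapsto x^i(t)$, and is not attained at $0$ or $\tau$. By compactness, $[0,\tau]$ is then a finite union of intervals on each of which either $\dist(x^i(t),\Pow)$ or $|\dot x^i(t)|$ is bounded from below. On an interval of the second kind, $x^i_k$ is monotone with steps of order $h$. With \eqref{EqApriori}, this gives (ii). The $Ch^{2/3}$-neighbourhood of $\Pow\cap[-1,1]$ is covered by $O(|\log h|)$ intervals of length $O(h^{2/3})$, so the number in (i) is $O(h^{-1/3}|\log h|)$.
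\end{proof}

\section{The frozen case}\label{SecFrozen}

In this section we sum the errors obtained by rounding the increments of the \emph{unrounded} orbit. We assume that the phases are weakly equidistributed, and expectations are taken under a fixed weight.

\subsection{Statements}

Let $\rho(s)=\lfloor s+1/2\rfloor-s$. As a function on $\T$, it has mean $0$, variance $1/12$ and total variation $2$. For $c\in\R$, define the path $V_c$ by
\[V_c^i(t_k)=\sqrt h\sum_{l<k}b(x_l^i)\,\rho\left(\frac{\theta_l^i+c\sqrt h}{b(x_l^i)}\right),\]
a term being zero if $x_l^i=0$.

\begin{prop}\label{PropFrozen}
The pair $(\omega,V_0)$ converges in law to $(\omega,V)$, where
\[V(t)=\frac1{\sqrt{12}}\int_0^tB(x(s))\ud W(s).\]
Moreover $\|V_c-V_0\|\to0$ in probability, for every $c\in\R$.
\end{prop}

For $\psi:\T\to\R$, set $S^i_\psi(t_k)=\sqrt h\sum_{l<k}\psi(\theta_l^i)$. Let $\psi^{>H}$ be $\psi$ minus its Fourier sum of order $H$. The proposition rests on two lemmas.

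\begin{lemma}\label{LemMax}
Fix an integer $H\ge0$. Let $\psi$ have total variation at most $4$, let $q\ge1$ be an integer, and let $\phi(s)=\psi^{>H}(qs)$. Then, uniformly in $\psi$ and $q$,
\[\E\|S_\phi^i\|\le C(1+H)^{-1/4}+o(1),\]
with $C$ independent of $H$. If $\psi$ is a fixed trigonometric polynomial of mean zero, then $S^i_\psi$ is tight and $\E\,S^i_\psi(I)^4\le C_\psi(h|I|)^2+o(1)$.
\end{lemma}

\begin{lemma}\label{LemCLT}
For trigonometric polynomials $\psi$ of mean zero, the paths $S^i_\psi$ converge jointly in law to centred Gaussian processes $W^i_\psi$ with covariance
\[\E\,W_\psi^i(t)W_{\psi'}^{i'}(t')=\mathbf 1_{i=i'}\min(t,t')\int_\T\psi\psi'.\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{PropFrozen}]
Let $S^{i,j}_c$ be the path $S^i_\phi$ for $\phi(s)=\rho(2^js+2^jc\sqrt h)$. By Lemma~\ref{LemMax}, we can approximate $\rho$ by its Fourier sums in Lemma~\ref{LemCLT}. So the $S_0^{i,j}$ converge, jointly with $\omega$, to Brownian motions of variance $t/12$. These have jointly independent increments, are independent of $\omega$, and are independent for different $i$. For fixed $j$ and $c$, each Fourier coefficient of $\rho(\cdot+2^jc\sqrt h)-\rho$ tends to $0$, so Lemma~\ref{LemMax} also gives $\|S^{i,j}_c-S^{i,j}_0\|\to0$ in probability.

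Now $V^i_c(t_k)$ is the sum over $j\ge1$ of the increments of $2^{-j}S_c^{i,j}$ on the intervals forming $\{l<k\mid b(x_l^i)=2^{-j}\}$. By Lemma~\ref{LemReg}(ii), the terms with $j>J$ contribute at most $C(\omega)\sum_{j>J}2^{-j}\|S^{i,j}_c\|$, and this last sum has expectation $O(2^{-J})$. In the terms with $j\le J$, tightness allows us to replace the endpoints of the intervals by their limits. We apply the continuous mapping theorem and let $J\to+\infty$. This shows that $\|V_c-V_0\|\to0$, and that $(\omega,V_0)$ converges. Given $\omega$, the limit path is centred Gaussian with independent coordinates and increments, and its $i$-th coordinate has variance $\frac1{12}\int_0^tb(x^i(s))^2\ud s$. This is the law of $V$.
\end{proof}

\subsection{Fourth moments}

Definition~\ref{DefEqui} gives no information on the short frequencies with small $N(a)$. We begin by counting them.

\begin{lemma}\label{LemCount}
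Let $m_1,\dots,m_4$ be nonzero integers bounded by $h^{-\ep/2}$, and $I\subset[0,n)$ an interval. The number of $(k_1,\dots,k_4)\in I^4$ such that $a=\sum m_l\delta_{k_l}$ satisfies $a\ne0$ and $N(a)<h^{1+\ep}$ is $O(|I|\,h^{\ep/2-1}|\log h|)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LemCount}]
The integers $\sum m_l$ and $\sum m_lk_l$ have modulus less than $1$, so they vanish. Moreover
\begin{equation}\label{EqTest}
\sum_l m_lP(t_{k_l})=O(h^{1+\ep})
\end{equation}
for every polynomial $P$ of degree at most $3$ with bounded coefficients. The support of $a$ has three or four points. Take for $P$ the monic polynomial whose roots are the times of all of them but one. Then \eqref{EqTest} shows that two distinct points of the support are $O(h^{-2/3})$ apart. After relabelling, $r=k_1-k_4$ satisfies $0<|r|=O(h^{-2/3})$.

Fix $k_4$ and $r$, and set $y=k_2-k_4$. Then $m_3(k_3-k_4)=-m_1r-m_2y$, so $y$ determines the quadruple. By \eqref{EqTest} for $P=(t-t_{k_4})^2$, the quantity
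\begin{align*}
Q(y)&=m_3\sum_l m_l(k_l-k_4)^2\\
&=m_2(m_2+m_3)y^2+2m_1m_2ry+m_1(m_1+m_3)r^2
\end{align*}
is bounded by $X=Ch^{\ep/2-1}$. The discriminant of $Q$ is $\Delta=4m_1m_2m_3m_4r^2$. For a real polynomial of degree at most $2$ with discriminant $\Delta\ne0$, the set $\{|Q|\le X\}$ consists of at most two intervals, of length $O(X/\sqrt{|\Delta|})$ (complete the square). So there are $O(1+X/|r|)$ values of $y$. Summing over $r$ and $k_4$ gives $O(|I|(h^{-2/3}+X|\log h|))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemMax}]
Let $H_1=\lfloor h^{-\ep/2}\rfloor$, and write $\psi^{>H}=\psi_1+\psi_2$ with $\psi_2=\psi^{>H_1}$. Let $S_1$ and $S_2$ be the paths associated with $\psi_1(q\,\cdot)$ and $\psi_2(q\,\cdot)$. Recall that $|\widehat\psi(m)|\le1/|m|$.

Definition~\ref{DefEqui} applies to all short frequencies with one or two entries. By the Erd\H os--Tur\'an--Koksma inequality, the laws of $q\theta_k^i$ on $\T$ and of $(q\theta_k^i,q\theta_l^i)$ on $\T^2$, for $k\neq l$, have discrepancy $O(h^\infty)$. The variation of $\psi_2$ is $O(H_1)$, so the Koksma--Hlawka inequality gives
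\begin{equation}\label{EqL2}
\E\,S_2(I)^2=h|I|\,\|\psi_2\|_2^2+O(h^\infty)=O\big(h|I|\,h^{\ep/2}\big).
\end{equation}
(See \cite{KN} for both inequalities.)

Next, expand $S_1(I)^4$ into characters $e(q\langle a,\theta\rangle)$. The terms with $a=0$ add up to the fourth moment for independent uniform phases, which is at most $4(h|I|)^2\|\psi_1\|_4^4$. By the Hausdorff--Young inequality, $\|\psi_1\|_4^4=O(1/(1+H))$. The terms with $N(a)\ge h^{1+\ep}$ contribute $O(h^\infty)$, as $N(qa)\ge N(a)$. The others are counted by Lemma~\ref{LemCount}, and $\sum_m|\widehat{\psi_1}(m)|=O(|\log h|)$. Hence
\begin{equation}\label{EqL4}
\E\,S_1(I)^4\le C\frac{(h|I|)^2}{1+H}+O\big(h|I|\,h^{\ep/3}\big).
\end{equation}

Any interval is a disjoint union of dyadic intervals, at most two of each length. There are at most $\tau/(h2^l)$ dyadic intervals of length $2^l$ in $[0,n)$. By \eqref{EqL2} and \eqref{EqL4}, the expected maximum of $|S^i_\phi(I)|$ over them is at most
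\[C\Big(\frac{h2^l}{1+H}\Big)^{1/4}+O(h^{\ep/12}).\]
Summing over $l$, we get for every $\delta\le\tau$
\[\E\max_{h|I|\le\delta}|S^i_\phi(I)|\le C\Big(\frac{\delta}{1+H}\Big)^{1/4}+o(1).\]
The case $\delta=\tau$ is the first assertion. The others follow from this bound and \eqref{EqL4}, with $H=0$ and $q=1$.
\end{proof}

\subsection{The Gaussian limit}

We do not control higher moments, so we use the product method of Salem and Zygmund \cite{SZ} (see also McLeish \cite{Mc}).

\begin{proof}[Proof of Lemma~\ref{LemCLT}]
By tightness, it suffices to treat a linear combination of values of the paths. Up to $o(1)$, it has the form
\[X=\sqrt h\sum_{i,k}\psi_i(t_k,\theta_k^i),\]
where $\psi_i(t,\cdot)$ is a real trigonometric polynomial of mean zero, piecewise constant in $t$. Set $v=\sum_i\int_0^\tau\|\psi_i(t,\cdot)\|_2^2\ud t$. We must show that $\E\,e^{\ii X}\to e^{-v/2}$.

Cut $[0,\tau]$ into $L$ equal intervals, and delete the final part of length $\tau/L^2$ of each. Let $X_1,\dots,X_L$ be the contributions to $X$ of the remaining intervals. By the case of frequencies with two entries, $\E(X-\sum X_r)^2=O(1/L)+o(1)$.

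Consider a product $\prod X_r^{m_r}$ with all $m_r\le2$. It expands into $O(h^{-2L})$ characters, each of which is trivial or has an $R$-sparse frequency, for some $R$ independent of $h$. Its expectation is thus the same as for independent uniform phases, up to $o(1)$. In particular, $\Pi=\prod_r(1+\ii X_r)$ satisfies
\[\E\,\Pi=1+o(1),\qquad\E|\Pi|^2=\E\prod_r(1+X_r^2)\le e^v+o(1).\]
Likewise the $X_r^2$ are asymptotically uncorrelated, and $\sum\E X_r^2=v+O(1/L)+o(1)$. Lemma~\ref{LemMax} gives $\E X_r^4=O(L^{-2})+o(1)$. Therefore
\[\E\Big|\sum_rX_r^2-v\Big|+\E\sum_r|X_r|^3=O(L^{-1/2})+o(1).\]

For real $s$ one has $\log(1+\ii s)=\ii s+s^2/2+O(|s|^3)$. So $\Pi-e^{\ii X+v/2}$ tends to $0$ in probability when $h\to0$ and then $L\to+\infty$. It is bounded in $L^2$ in this limit, hence tends to $0$ in $L^1$. We conclude that $e^{v/2}\,\E\,e^{\ii X}\to1$.
\end{proof}

\section{The coupled case}\label{SecCoupled}

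We return to the rounded orbit, whose increments depend on the previous errors. For a continuous path $V$, let $\Gamma_\omega V$ be the solution of
\[Z(t)=V(t)+\int_0^tA(s)Z(s)\ud s,\qquad A(s)=Df(x(s)).\]
It depends continuously on $(\omega,V)$. The next statement does not assume equidistribution.

\begin{prop}\label{PropCoupled}
Suppose that $V_0$ is tight, and that $\|V_c-V_0\|\to0$ in probability for every $c$. Then $\|Z_h-\Gamma_\omega V_0\|\to0$ in probability.
\end{prop}

Together with Proposition~\ref{PropFrozen}, it gives the following.

\begin{coro}\label{CorMain}
If the phases are weakly equidistributed, then $(\omega,Z_h)$ converges in law to $(\omega,Z)$.
\end{coro}

\begin{proof}[Proof of Proposition~\ref{PropCoupled}]
Write $Z_k=Z_h(t_k)$, and define $\zeta_k$ by
\[h\Phi(\hat x_k,h)+\eta_k=u\big(\theta_k+\sqrt h\,\zeta_k\big).\]
By Taylor's formula and \eqref{EqApriori}, uniformly in $k$ and $\omega$,
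\begin{equation}\label{EqZeta}
\zeta_k=\big(A(t_k)+o(1)\big)Z_k+O(\sqrt h).
\end{equation}
Also $Z_0$ and all the differences $Z_{k+1}-Z_k$ are $O(\sqrt h)$.

Suppose that $\dist(x^i_k,\Pow)>Ch^{2/3}$ with $C$ large, and set $b=b(x^i_k)$. Then $x^i_k$, $\hat x^i_k$ and the number rounded in \eqref{EqRound} lie in the same component of $\R\setminus\Pow$. Since $\hat x_k^i\in ub\Z$, the quotient $(\hat x^i_{k+1}-\hat x_k^i)/u$ is a multiple of $b$ nearest to $\theta_k^i+\sqrt h\,\zeta_k^i$. Rounding is monotone, so whatever the rule for ties, $\zeta^i_k<c$ implies
\[Z^i_{k+1}-Z^i_k\le ch+\sqrt h\,b\,\rho\Big(\frac{\theta_k^i+c\sqrt h}b\Big).\]
By Lemma~\ref{LemReg}(i), the other indices $k$ contribute $o(1)$ in total, almost surely. Setting $Y=Z_h-V_0$, we obtain
\begin{equation}\label{EqBracket}
\zeta_k^i<c\ \text{ for all }k\in I\quad\Longrightarrow\quad Y^i(I)\le c\,h|I|+o_P(1),
\end{equation}
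and the same with both inequalities reversed. Here $o_P(1)$ tends to $0$ in probability, and depends on $c$ but not on $I$.

Fix $L$, and let $k_L$ be the first index with $|Z_k|>L$, or $n$ if there is none. By \eqref{EqZeta}, there is a constant $c_0$ such that $|\zeta_k|<c_0$ for $k<k_L$. A first use of \eqref{EqBracket}, with $c=\pm c_0$, gives $|Y^i(I)|\le c_0h|I|+o_P(1)$ for $I\subset[0,k_L)$. Let $\beta>0$. By tightness of $V_0$ and \eqref{EqZeta}, there is then $\delta>0$ such that, for small $h$ and with probability at least $1-\beta$, each $\zeta^i$ oscillates by less than $\beta$ on every $I\subset[0,k_L)$ with $h|I|\le\delta$.

On such an interval, $\zeta^i$ lies strictly between two points of $\beta\Z$ at distance $3\beta$. These points range over a fixed finite set, so a second use of \eqref{EqBracket} gives
\[\Big|Y^i(I)-h\sum_{k\in I}\zeta^i_k\Big|\le3\beta h|I|+o_P(1).\]
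We add $O(1/\delta)$ such inequalities and use \eqref{EqZeta}. As $\beta$ is arbitrary,
\[\max_{k\le k_L}\Big|Z_k-V_0(t_k)-h\sum_{l<k}A(t_l)Z_l\Big|=o_P(1).\]
The path $\Gamma_\omega V_0$ is tight, so it satisfies the same relation. By Gronwall's lemma,
\[\max_{k\le k_L}|Z_k-\Gamma_\omega V_0(t_k)|=o_P(1).\]
If this maximum is less than $1$ and $\|\Gamma_\omega V_0\|\le L-1$, then $k_L=n$. It remains to let $L\to+\infty$.
\end{proof}

\section{Equidistribution for non-resonant and typical equations}\label{SecEqui}

\subsection{From frequencies to observables}

\begin{lemma}\label{LemLimit}
Let $a=a_h$ be frequencies, either all short or all $R$-sparse. Along a subsequence, one can write
\[\langle a,\theta\rangle=\frac{h\nu}u\,F_h,\]
where $F_h$ converges to a pure observable $F$, uniformly on $\Omega$ together with each partial derivative. The number $\nu=\nu_h$ satisfies $\nu\asymp N(a)$ in the first case, and $\nu\ge h$ in the second.
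\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LemLimit}]
Set $G(t_k)=\Phi(x_k,h)$. We claim that its divided differences at distinct grid times $s_0,\dots,s_m$, for $m\le3$, satisfy
\begin{equation}\label{EqDiv}
G[s_0,\dots,s_m]=\dot x[s_0,\dots,s_m]+O(h),
\end{equation}
together with each derivative in $\omega$. Define $\Phi_0=\Phi$ and
\[\Phi_{m+1}(x,h)=\frac{\Phi_m(x+h\Phi(x,h),h)-\Phi_m(x,h)}h.\]
These functions are smooth up to $h=0$, and $\Phi_m(x(t),0)=\partial_t^{m+1}x(t)$. Since $G[t_k,\dots,t_{k+m}]=\Phi_m(x_k,h)/m!$, the claim for consecutive times follows from \eqref{EqApriori}. In general, let $s_0<\dots<s_m$ and let $s\in(s_0,s_m)$ be another grid time. The classical identity
\[G[s_0,\dots,s_m]=\frac{s-s_0}{s_m-s_0}G[s_0,\dots,s_{m-1},s]+\frac{s_m-s}{s_m-s_0}G[s,s_1,\dots,s_m]\]
holds for any function. By induction, every divided difference of $G-\dot x$ is a convex combination of consecutive ones, which proves \eqref{EqDiv}.

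Let $a$ be short, and choose four distinct grid times $s_0,\dots,s_3$ containing those of its support. Newton's interpolation formula gives
\[\sum_ka_k^iG^i(t_k)=\sum_{m=0}^3c_mG^i[s_0,\dots,s_m],\qquad c_m=\sum_ka_k^i\prod_{l<m}(t_k-s_l).\]
Then $\nu=\max|c_m|$ is comparable to $N(a)$. Along a subsequence, the $c_m/\nu$ and the $s_m$ converge. By \eqref{EqDiv}, $F_h$ converges to a combination of possibly confluent divided differences of $\dot x^i$. As a linear form, this combination does not vanish on all cubic polynomials, so it is a pure observable.

Let $a$ be $R$-sparse. We may assume that the groups have a fixed pattern of coordinates and coefficients, and that their times converge. Call a group a \emph{dipole} if it is $\{(i,k),(i,k')\}$, with opposite coefficients and $t_k-t_{k'}\to0$. If some group is not a dipole, take $\nu=1$. The limit is a combination of terms $\dot x^i(t)$, to which this group makes a nonzero contribution. If all groups are dipoles, take for $\nu$ the largest of their lengths $|t_k-t_{k'}|$. Along a subsequence, the limit is a combination of terms $\ddot x^i(t)$, to which the longest dipole makes a nonzero contribution. In both cases different groups cannot cancel, since their times stay apart.
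\end{proof}

\subsection{Proof of Theorem~\ref{ThA}}

We use van der Corput's lemma in the following form \cite[Chapter VIII, Proposition 5]{St}. Let $\chi$ be smooth and supported in a ball on which $|\partial^\gamma F|\ge c>0$, where $|\gamma|=r\ge1$. Then $\int e(\lambda F)\chi=O(\lambda^{-1/r})$, uniformly for $F$ bounded in $C^{r+1}$.

\begin{proof}[Proof of Theorem~\ref{ThA}]
It suffices to show that $\D_f(h,u)\to0$ along every sequence with $h\to0$ and $\log u/\log h\to+\infty$. By Corollary~\ref{CorMain}, we only need to check Definition~\ref{DefEqui}, with $\Omega_0=\Omega$ and $\ep=1/3$.

If it failed, there would be a weight, a number $A$ and, along a subsequence, frequencies as in the definition with $|\E\,e(\langle a,\theta\rangle)|\ge h^A$. Apply Lemma~\ref{LemLimit}. The function $F$ is analytic and not constant on the connected set $U$, so at each point one of its derivatives of positive order is nonzero. Cover the support of the weight by finitely many balls on each of which one such derivative stays away from $0$. The same then holds for $F_h$ when $h$ is small. By a partition of unity and van der Corput's lemma, there is $r$ such that
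\[\E\,e(\langle a,\theta\rangle)=O\big((u/h^3)^{1/r}\big)=O(h^\infty),\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorKep}]
The set $U=\{\mathcal H<0,\ q\times p\ne0\}$ is connected. It contains the circular orbits $q(t)=\operatorname{Re}(we^{\ii\mu t})$, where $\mu>0$ and $w=\mu^{-2/3}(e_1-\ii e_2)$ for an orthonormal pair $(e_1,e_2)$. On these orbits an observable equals $\operatorname{Re}\sum_jw^jC_j(\mu)$. Here a term $\partial_t^mq^j(t)$ contributes $(\ii\mu)^me^{\ii\mu t}$ to $C_j$, and a term $\partial_t^mp^j(t)$ contributes $(\ii\mu)^{m+1}e^{\ii\mu t}$.

Suppose that the observable is constant. For each $\mu$, the vectors $w$ span $\mathbb C^3$ and can be multiplied by any complex number of modulus $1$. So all the $C_j$ vanish identically. But the functions $\mu\mapsto\mu^me^{\ii\mu t}$ are linearly independent, and two distinct terms of a pure observable never contribute the same one to the same $C_j$. Hence no pure observable is constant.

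By Theorem~\ref{ThA}, the two errors converge to $\nabla\mathcal H\cdot Z(t)$ and $\nabla M\cdot Z(t)$; note that $M$ is smooth off the null set of circular orbits. For any smooth $g$, Equation~\eqref{EqSDE} gives
\[\ud(\nabla g\cdot Z)=\nabla(f\cdot\nabla g)\cdot Z\ud t+\tfrac1{\sqrt{12}}B\nabla g\cdot\ud W.\]
Now $f\cdot\nabla\mathcal H=0$ and $f\cdot\nabla M=(-2\mathcal H)^{3/2}$. So, given $x_0$, the limits are centred Gaussian, with variances
\[\frac1{12}\int_0^t|B\nabla\mathcal H|^2\ud s\quad\text{and}\quad\frac1{12}\int_0^t\Big|B\nabla M-3\sqrt{2|\mathcal H|}\,(t-s)B\nabla\mathcal H\Big|^2\ud s,\]
the integrands being evaluated at $x(s)$. The equivalents follow from the periodicity of the orbit.
\end{proof}

\subsection{Proof of Theorem~\ref{ThB}}

When the field varies, observables have no critical points, and integration by parts replaces van der Corput's lemma.

\begin{lemma}\label{LemSub}
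Let $f$ be given by \eqref{EqRandom}, with $d\ge2$, and take finitely many initial conditions. The set $\Omega_0$ of data for which their trajectories on $[0,\tau]$ are disjoint embedded arcs is open and has full measure. At every point of $\Omega_0$, every observable $F$ of the product system satisfies $\partial_{\xi_l}F\ne0$ for some $l$.
\end{lemma}

We will use the following form of transversality. Let $\Psi(\omega,z)$ take values in $\R^D$, with continuous partial derivatives, where $z$ ranges in dimension less than $D$. Then:
\begin{itemize}
\item[(T)] for almost every $\omega$, there is no $z$ at which $\Psi=0$ and the vectors $\partial_{\xi_l}\Psi$ span $\R^D$.
\end{itemize}
Indeed, near such a point finitely many variables $\xi_1,\dots,\xi_J$ suffice to span. When the other coordinates of $\omega$ are fixed, the zeros form a manifold of dimension less than $J$, whose projection to $\R^J$ is null. Fubini's theorem and a countable cover give (T).

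\begin{proof}[Proof of Lemma~\ref{LemSub}]
The derivative $y(t)$ of $x(t)$, when $f$ is varied in the direction $g$, solves
\[\dot y=A(t)y+g(x(t)),\qquad y(0)=0.\]
Along disjoint embedded arcs, a smooth field $g$ can be prescribed freely. So any smooth paths $y$ starting at $0$ can be obtained. We choose them so that $\sum c_{i,m,t}\partial_t^my^i(t)\ne0$. This sum is the derivative of $F$ in the direction $g$, and it is a continuous linear form in $g$. By density, it is nonzero for some $g_l$.

The set $\Omega_0$ is open, because embeddings form an open set. By (T) for $\Psi=f(x_0)$, almost surely $x_0$ is not an equilibrium. If $x_0$ has minimal period $t$, then $y(t)$ can be given any value by a field $g$ supported near $x(t/2)$. As $d\ge2$, (T) for $\Psi(\omega,t)=x(t)-x_0$ shows that almost surely $x_0$ is not periodic. Finally, an orbit has zero Lebesgue measure, so the trajectories are almost surely disjoint.
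\end{proof}

\begin{rem}\label{RemGen}
If the field \eqref{EqRandom} is analytic, it is almost surely non-resonant. Indeed, consider the observables with $L$ terms and given indices $(i,m)$. Let $z\in\R^{2L+1}$ consist of their coefficients, their times and a constant $c$. Apply (T) to the list of the values of $F-c$ at $2L+2$ initial conditions. The derivatives span on $\Omega_0$, because the variations along disjoint arcs can be chosen independently.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{ThB}(i)]
Take two independent initial conditions $x_0,x_0'$ and the same field $f$. The two rounded orbits form a rounded orbit of the product system on $\R^{2d}$, to which we apply the previous sections. We check Definition~\ref{DefEqui}, with the set $\Omega_0$ of Lemma~\ref{LemSub} and $\ep=\min(1/3,(\alpha-2)/2)$.

As before, it suffices to treat a subsequence given by Lemma~\ref{LemLimit}. By Lemma~\ref{LemSub} and a finite partition of unity by smooth functions of finitely many coordinates, we may assume that one derivative $\partial_{\xi_l}F_h$ stays away from $0$ on the support of the weight. The density of $\xi_l$ is smooth with compact support, so repeated integration by parts in $\xi_l$ gives
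\begin{equation}\label{EqIPP}
\E\,e(\langle a,\theta\rangle)=O\big((h\nu/u)^{-A}\big)\qquad\text{for every }A.
\end{equation}
Since $h\nu/u\ge ch^{-\ep}$, the phases are weakly equidistributed.

By Corollary~\ref{CorMain}, $(\xi,x_0,x'_0,Z_h,Z'_h)$ converges in law to $(\xi,x_0,x_0',Z,Z')$, where $Z$ and $Z'$ are driven by independent Brownian motions. For $\varphi$ bounded and continuous, set
\[m_h(\xi)=\E[\varphi(x_0,Z_h)\mid\xi],\qquad m(\xi)=\E[\varphi(x_0,Z)\mid\xi].\]
Then $\E\,m_h^2=\E[\varphi(x_0,Z_h)\varphi(x_0',Z_h')]\to\E\,m^2$. Approximating $m$ in $L^1$ by continuous functions, we also get $\E\,m_hm\to\E\,m^2$. So $m_h\to m$ in $L^2$. Applied to a countable family of functions $\varphi$ that determines weak convergence, this proves that $\D_f(h,u)\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThB}(ii)]
We now take a single initial condition, and set $\gamma=2-\alpha\in(0,1/3]$. By Lemma~\ref{LemSub} and (T), almost surely $\ddot x^i(0)\ne0$ for all $i$. So, for small $\tau$, the open set $\Omega_1\subset\Omega_0$ where no $\ddot x^i$ vanishes on $[0,\tau]$ has positive probability. We will show that $Z_h\to0$ in probability on $\Omega_1$. Since $Z\neq0$ almost surely, $Z_h$ then cannot converge in law to $Z$, as it would if $\D_f(h,u)\to0$ in probability.

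Take a weight supported in $\Omega_1$, and $\psi$ of mean zero and variation at most $2$. We split $\psi$ at the harmonics $H=h^{-3\gamma/4}$ and $h^{-2}$, and bound the three parts of $\E\|S^i_\psi\|$.

For $0<|m|\le H$, the differences $m(\theta^i_{k+1}-\theta^i_k)$ have modulus comparable to $|m|h^\gamma=o(1)$, by \eqref{EqDiv}. The second differences are $O(|m|h^{\gamma+1})$. Summation by parts bounds the partial sums of $e(m\theta_k^i)$ by $O(h^{-\gamma}/|m|)$. So the first part is $O(h^{1/2-\gamma})$.

By \eqref{EqIPP}, short frequencies with $N(a)\ge h^{1-5\gamma/4}$ still give $O(h^\infty)$. Hence $\E\,e(m\theta_k^i-m'\theta_l^i)$ is negligible unless $m=m'$ and $|m(k-l)|<h^{-5\gamma/4}$. The increment of the second part on an interval $I$ has therefore second moment at most
\[Ch|I|\sum_{m>H}\frac1{m^2}\Big(1+\frac{h^{-5\gamma/4}}m\Big)=O\big(h|I|\,h^{\gamma/4}\big).\]
By the dyadic decomposition used for Lemma~\ref{LemMax}, this part is $O(h^{\gamma/8}|\log h|)$.

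Each $\theta^i_k$ still has discrepancy $O(h^\infty)$, so $\E\,\psi^{>h^{-2}}(\theta_k^i)^2=O(h^2)$. By the triangle inequality, the third part is $O(\sqrt h)$.

Thus $\E\|S^i_\psi\|=O(h^{\gamma/9})$, uniformly in $\psi$. This applies to the paths $2^{-j}S^{i,j}_c$ from the proof of Proposition~\ref{PropFrozen}, which are also trivially $O(2^{-j}h^{-1/2})$. Summing over $j$ and using Lemma~\ref{LemReg}(ii), we get $\|V_c\|\to0$ in probability for every $c$. By Proposition~\ref{PropCoupled}, $\|Z_h\|\to0$ in probability.
\end{proof}

\end{document}
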